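\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\N{{\mathcal N}}
\def\H{{\mathcal H}}
\def\e{\varepsilon}

\begin{document}

\title[Endpoint bounds for the multilinear spherical maximal function]{Weak type and Lorentz space bounds for the multilinear spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the estimates $L^{p_1,q_1}\times\dots\times L^{p_m,q_m}\to L^{p,q}$ satisfied by the $m$-linear spherical maximal function, for every $m\ge2$ and in every dimension $n\ge1$. In particular, for $n=1$ the operator is of weak type on the entire closed polytope found by Dosidis and Ramos, with the exception of exactly $m(m-1)$ edges. This answers their question about the boundary.
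\end{abstract}
\maketitle

\section*{Introduction}

The almost everywhere convergence of averages over shrinking spheres in $\R^n$, $n\ge2$, is governed by the \emph{spherical maximal function}
\[
Sf(x)=\sup_{t>0}\int_{\S^{n-1}}|f(x-ty)|\,d\sigma(y),
\]
where $\sigma$ denotes normalized surface measure. By the theorems of Stein \cite{S76} for $n\ge3$ and Bourgain \cite{B86} for $n=2$, it is bounded on $L^p$ exactly when $p>\frac n{n-1}$. Its behaviour at the critical exponent is also understood. Bourgain \cite{B85} proved that $S$ maps $L^{\frac n{n-1},1}$ to $L^{\frac n{n-1},\infty}$ when $n\ge3$, while Seeger, Tao and Wright \cite{STW} showed that $S$ is not of restricted weak type $(2,2)$ when $n=2$.

This paper treats the corresponding endpoint problem for the $m$-linear operator
\[
S^m(f_1,\dots,f_m)(x)=\sup_{t>0}\int_{\S^{mn-1}}\prod_{i=1}^m|f_i(x-ty_i)|\,d\sigma(y_1,\dots,y_m),\qquad m\ge2.
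\]
Throughout, $1\le p_i\le\infty$ and $\frac1p=\sum_i\frac1{p_i}$, a relation forced by dilation invariance.

The bilinear operator goes back to \cite{GGIPS}, and was studied further in \cite{BGHHO,HHY}; see \cite{Bor} for a survey. For $n\ge2$, the slicing method of Jeong and Lee \cite{JL}, extended to all $m$ by Dosidis \cite{D}, gives the sharp open range $\frac1p<m-\frac1n$. For $n=1$ and $m=2$ the sharp range is $p_1,p_2>2$, by Christ and Zhou \cite{CZ} and Dosidis and Ramos \cite{DR}. For $n=1$ and general $m$, the latter authors showed that the open region of boundedness, in the coordinates $\xi_i=1/p_i$, is the interior of
\[
\mathcal P=\Big\{\xi\in[0,1]^m:\ \sum_{i=1}^m\xi_i\le m-1,\quad \sum_{j\ne k}\xi_j\le m-\frac32\ \text{ for every }k\Big\}.
\]
Let $\H$ be the face of $\mathcal P$ on which $\sum_i\xi_i=m-1$, and $\H_k$ the face on which $\sum_{j\ne k}\xi_j=m-\frac32$. Dosidis and Ramos proved that the strong type bound fails on these faces, and left open whether the weak type bound holds there. Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} later obtained \emph{restricted} weak type bounds on the edges
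\[
L_{j,k}=\big\{\xi:\ \xi_j=\tfrac12,\quad 0\le\xi_k\le\tfrac12,\quad \xi_i=1\text{ for }i\ne j,k\big\},\qquad j\ne k.
\]
Our first result shows that these edges are the only exceptions to weak type boundedness.

\begin{theorem}\label{th:Leb}
Let $n=1$, $m\ge2$ and $\xi=(\frac1{p_1},\dots,\frac1{p_m})$.
\begin{enumerate}[label=(\roman*)]
\item $S^m$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$ if and only if $\xi\in\mathcal P\setminus\bigcup_{j\ne k}L_{j,k}$.
\item $S^m$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p}$ if and only if $\xi\in\mathcal P\setminus(\H\cup\H_1\cup\dots\cup\H_m)$ and $p_i>1$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(-2.6cm,-1.5cm)},y={(2.6cm,-1.5cm)},z={(0cm,3cm)}]
\fill[blue!18] (1,.5,.5)--(.5,1,.5)--(.5,.5,1)--cycle;
\filldraw[fill=blue!7] (1,.5,0)--(.5,1,0)--(.5,1,.5)--(1,.5,.5)--cycle;
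\filldraw[fill=blue!7] (1,0,.5)--(.5,0,1)--(.5,.5,1)--(1,.5,.5)--cycle;
\filldraw[fill=blue!7] (0,1,.5)--(0,.5,1)--(.5,.5,1)--(.5,1,.5)--cycle;
\draw (1,.5,0)--(1,0,0)--(1,0,.5) (.5,1,0)--(0,1,0)--(0,1,.5) (.5,0,1)--(0,0,1)--(0,.5,1);
\draw[red,line width=2pt] (1,.5,0)--(1,.5,.5)--(1,0,.5) (.5,1,0)--(.5,1,.5)--(0,1,.5) (.5,0,1)--(.5,.5,1)--(0,.5,1);
\node at (0,0,0) {$\H$};
\node at (.25,.75,.75) {$\H_1$};
\node at (.75,.25,.75) {$\H_2$};
\node at (.75,.75,.25) {$\H_3$};
\node[left] at (1,0,0) {$(1,0,0)$};
\node[right] at (0,1,0) {$(0,1,0)$};
\node[above] at (0,0,1) {$(0,0,1)$};
\end{tikzpicture}
\caption{The polytope $\mathcal P$ for $m=3$, seen from the direction $(1,1,1)$. The weak type bound holds everywhere on $\mathcal P$ except on the six thick edges.}
\end{figure}

Two comments on earlier statements are in order. Theorem 2 in the arXiv version of \cite{DR} also asserts strong bounds at some points where one of the $p_i$ equals $1$, such as $\xi=(1,\frac14,\frac14)$. Part (ii) shows that such points must be removed; the same obstruction was found for $n\ge2$ by Vergara \cite{V}. Also, the restatement of that theorem in \cite[Theorem 1.2]{BCSS} reports a failure of the weak type bound on $\H_k$. What \cite{DR} proves on all of $\H_k$ is the failure of the strong bound.

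The hardest points in Theorem \ref{th:Leb} are those of $\H\cap\H_k$, where $p_k=2$. The model case is
\[
S^3:L^{4/3}(\R)\times L^{4/3}(\R)\times L^2(\R)\longrightarrow L^{1/2,\infty}(\R).
\]
Here $p_k$ cannot be moved in both directions within either face, and the bilinear operator obtained by slicing is unbounded when an input lies in $L^2$. We prove instead a trilinear pointwise bound, Proposition \ref{prop:tri}, in which the $L^2$ function enters through a vector-valued maximal function of its level sets. It rests on the fact that a convolution of two indicator functions cannot have nearly maximal $L^2$ norm on many dyadic annuli at once (Lemma \ref{lm:conv}).

Theorem \ref{th:Leb} is a special case of our main result, which describes all estimates
\begin{equation}\label{eq:main}
\|S^m(f_1,\dots,f_m)\|_{L^{p,q}(\R^n)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i,q_i}(\R^n)},\qquad 0<q,q_1,\dots,q_m\le\infty.
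\end{equation}
As usual, $q_i=\infty$ if $p_i=\infty$, and $q=\infty$ if $p=\infty$. We put $A=\{i:p_i>1\}$, and we call a set of indices $I$ \emph{admissible} if
\[
\sum_{i\in I}\frac1{q_i}\ \ge\ \max\Big\{1,\ \sum_{i\in I}\frac1{p_i}\Big\}.
\]

\begin{theorem}\label{th:one}
Let $n=1$ and $m\ge2$. Then \eqref{eq:main} holds if and only if the following three conditions are satisfied.
\begin{enumerate}[label=(\alph*)]
\item $\frac1p\le m-1$. If equality holds, then $q=\infty$ and $A$ is admissible.
\item For every $k$, $\sum_{j\ne k}\frac1{p_j}\le m-\frac32$. If equality holds for some $k$, then $q\ge q_k$, the set $A\setminus\{k\}$ is admissible, and, in case $p_k=2$, also $q_k\le2$.
\item $q_i\le1$ for all $i\notin A$, and $\frac1q\le\sum_{i\in A}\frac1{q_i}$.
\end{enumerate}
\end{theorem}

In higher dimensions condition (b) disappears, and the plane has an exception of its own.

\begin{theorem}\label{th:high}
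Let $n\ge2$ and $m\ge2$. Then \eqref{eq:main} holds if and only if condition \textup{(c)} and the following condition are satisfied.
\begin{enumerate}
\item[(a$'$)] $\frac1p\le m-\frac1n$. If equality holds, then $q=\infty$, $A$ is admissible, and, in case $n=2$, $A$ has at least two elements.
\end{enumerate}
\end{theorem}

Thus for $n\ge2$ the weak type bound holds on the whole critical simplex $\frac1p=m-\frac1n$ except at its vertices, and at the vertices the restricted weak type bound holds only if $n\ge3$. Much of the positive part of Theorem \ref{th:high} is known. For $n\ge3$, the estimates in the interior of the critical simplex are due to Dosidis \cite[Theorem 1]{D}, who left their optimality open. The subcritical estimates on $L^1\times L^{p_2,q_2}$ were characterized in \cite[Theorem 3]{V}. What we add is mainly the necessity of admissibility, and the complete picture at the critical exponent for $n=2$.

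All our counterexamples come from one lower bound, Lemma \ref{lm:test}. Admissibility is detected by many separated bumps of different widths, or by nested bumps as in Stein's example \cite{S76}. The condition $q_k\le2$ is detected by a function built from arithmetic progressions of intervals with many different spacings. Each test function is an increasing limit of nonnegative functions in $C_c^\infty$. The theorems therefore remain true if one considers only Schwartz functions, or puts the absolute value outside the integral.

\section*{Boundedness on the closed region}

We may assume that all functions are Borel, nonnegative and finite. The distribution of each $y_i$ under $\sigma$ is absolutely continuous, so $S^m$ is unaffected by changes on null sets. Implicit constants depend only on $m$, $n$ and the exponents. We write $\|\cdot\|_{r,q}$ for the quasi-norm of $L^{r,q}$, $g^*$ for the decreasing rearrangement, and $M$ for the centered Hardy--Littlewood maximal operator, normalized so that $M1=1$. We use three standard facts:
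\begin{align}
\|gh\|_{r,q}&\lesssim\|g\|_{r_1,q}\|h\|_{r_2,\infty},&&\tfrac1r=\tfrac1{r_1}+\tfrac1{r_2},\label{eq:holder}\\
\Big\|\sum_\nu g_\nu\Big\|_{r,\infty}^\rho&\lesssim\sum_\nu\|g_\nu\|_{r,\infty}^\rho,&&r\ne1,\quad\rho=\min\{r,1\},\label{eq:tri}\\
\int_Hg&\le2|H|^{1/2}\|g\|_{2,\infty}.\label{eq:weak2}
\end{align}
For \eqref{eq:tri} with $r<1$, see \cite{STaW}.

We also need the slicing inequality of \cite{JL,D,DR}. Let $I\subset\{1,\dots,m\}$ with $n|I|\ge2$, and set $S^1=S$. Then
\begin{equation}\label{eq:slice}
S^m(f_1,\dots,f_m)\lesssim S^{|I|}\big((f_i)_{i\in I}\big)\prod_{i\notin I}Mf_i.
\end{equation}
Indeed, $z=(y_i)_{i\notin I}$ has the bounded density $c(1-|z|^2)^{n|I|/2-1}$ on the unit ball, and for fixed $z$ the remaining variables are uniformly distributed on a sphere centered at the origin.

Until the end of the proof of Proposition \ref{prop:tri} we take $n=1$. Given $f$ and $w\ge1$, define
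\[
F_l=\{2^l<f\le2^{l+1}\},\qquad\gamma_l=2^l(M\chi_{F_l})^{1/2},\qquad \N_wf=\Big(\sum_{l\in\Z}\gamma_l^w\Big)^{1/w}.
\]

\begin{lemma}\label{lm:N}
\begin{enumerate}[label=(\roman*)]
\item If $2<r\le\infty$ and $w\ge1$, then $\|\N_wf\|_{r,q}\lesssim\|f\|_{r,q}$.
\item $\|\N_1f\|_{2,\infty}\lesssim\|f\|_{2,1}$.
\item If $w>2$, then $\|\N_wf\|_{2,\infty}\lesssim\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $2<s<r$ and put $M_sf=(M(f^s))^{1/s}$. Then $\gamma_l\le2^l\min\{1,(2^{-l}M_sf)^{s/2}\}$. Summing in $l$ gives $\N_wf\le\N_1f\lesssim M_sf$, and (i) follows. Part (ii) follows from \eqref{eq:tri} and $\|\gamma_l\|_{2,\infty}\lesssim2^l|F_l|^{1/2}$.

For (iii) we use the Fefferman--Stein inequality \cite{FS},
\[
\Big\|\Big(\sum_l(Mg_l)^s\Big)^{1/s}\Big\|_{1,\infty}\lesssim\Big\|\Big(\sum_l|g_l|^s\Big)^{1/s}\Big\|_{L^1},\qquad s>1,
\]
with $s=w/2$ and $g_l=4^l\chi_{F_l}$. The function on the left is $(\N_wf)^2$. The function on the right is at most $f^2$, because the sets $F_l$ are disjoint.
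\end{proof}

The first inequality in the next lemma is implicit in the proof of \cite[Theorem 1.1]{BCSS}.

\begin{lemma}\label{lm:circle}
For all Borel sets $E,F\subset\R$,
\[
S^2(\chi_E,\chi_F)\lesssim(M\chi_E\,M\chi_F)^{1/2},\qquad S^2(\chi_E,f)\lesssim(M\chi_E)^{1/2}\,\N_1f.
\]
\end{lemma}

\begin{proof}
We translate, dilate, reflect each set, and interchange the sets if necessary. It then suffices to bound, in terms of the maximal functions at $0$, the measure of
\[
H=\{y\in E\cap[0,2^{-1/2}]:\sqrt{1-y^2}\in F\}.
\]
For any $\rho>0$ we have $|H\cap[0,\rho]|\le2\rho\,M\chi_E(0)$. The substitution $z=\sqrt{1-y^2}$ gives $\int_Hy\,dy\le2M\chi_F(0)$. Hence $|H|\le2\rho\,M\chi_E(0)+2\rho^{-1}M\chi_F(0)$, and we optimize in $\rho$. The second inequality follows from the first, since $f\le\sum_l2^{l+1}\chi_{F_l}$.
\end{proof}

Lemma \ref{lm:N}(iii) requires $w>2$. The next lemma is what allows us to reach that range. For $\Psi\ge0$ on $\R$ and $U,V\subset\R$, set
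\[
\Lambda(U,V,\Psi)=\int_U\int_V\Psi(u-v)\,dv\,du,\qquad[\Psi]=\sup_{k\in\Z}\big\|\Psi\chi_{\{2^k\le|u|<2^{k+1}\}}\big\|_{2,\infty}.
\]

\begin{lemma}\label{lm:conv}
If $0<|U|\le|V|<\infty$, then both $\Lambda(U,V,\Psi)$ and $\Lambda(V,U,\Psi)$ are bounded by a constant times
\[
\min\big\{|U|\,|V|^{1/2}\,\|\Psi\|_{2,\infty},\ \ |U|^{1/2}\,|V|\,[\Psi]\big\}.
\]
\end{lemma}

\begin{proof}
Replacing $\Psi(u)$ by $\Psi(u)+\Psi(-u)$, we may assume that $\Psi$ is even. The first bound follows from \eqref{eq:weak2}, applied to the integral over $V$.

For the second, split $V$ into at most $2|V|/|U|$ sets $V'$ of measure at most $|U|$. Taking $W=U\cup V'$, we see that it suffices to prove
\begin{equation}\label{eq:WW}
\Lambda(W,W,\Psi)\lesssim|W|^{3/2}[\Psi].
\end{equation}
Let $\mu_k(u)=|W\cap(u-2^k,u+2^k)|$. Call an ordered pair $(u,v)\in W^2$ \emph{good at scale $k$} if
\[
2^k\le|u-v|<2^{k+1}\qquad\text{and}\qquad\mu_{k-1}(u)\le\mu_{k-1}(v).
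\]
If $u\ne v$, then at least one of $(u,v)$ and $(v,u)$ is good at some scale. So $\Lambda(W,W,\Psi)$ is at most twice the integral of $\Psi(u-v)$ over the good pairs.

Fix $u\in W$, and let $K$ be the set of $k$ for which some pair $(u,v)$ is good at scale $k$. For such $k$ and $v$, the open intervals of radius $2^{k-1}$ about $u$ and $v$ are disjoint, and both lie within distance $2^{k+2}$ of $u$. Therefore $\mu_{k+2}(u)\ge2\mu_{k-1}(u)$, and so
\[
\mu_{k+1}(u)^{1/2}\le\mu_{k+2}(u)^{1/2}\le4\big(\mu_{k+2}(u)^{1/2}-\mu_{k-1}(u)^{1/2}\big),\qquad k\in K.
\]
The differences on the right are nonnegative for all $k\in\Z$, and their sum telescopes to at most $3|W|^{1/2}$. By \eqref{eq:weak2},
\[
\int_{\{v:\,(u,v)\text{ good}\}}\Psi(u-v)\,dv\le2[\Psi]\sum_{k\in K}\mu_{k+1}(u)^{1/2}\le24\,[\Psi]\,|W|^{1/2}.
\]
Integrating over $u\in W$ gives \eqref{eq:WW}.
\end{proof}

\begin{proposition}\label{prop:tri}
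Let $n=1$, $0<\e<\frac14$ and $\frac1w=\frac12-\e$. For all Borel sets $E_1,E_2\subset\R$,
\[
S^3(\chi_{E_1},\chi_{E_2},f)\lesssim(M\chi_{E_1})^{\frac12+\e}\,(M\chi_{E_2})^{1-\e}\,\N_wf.
\]
\end{proposition}

\begin{proof}
By translation, dilation and reflections, it suffices to estimate the integral of $\chi_{E_1}(y_1)\chi_{E_2}(y_2)f(y_3)$ over the positive octant of $\S^2$, with all maximal functions evaluated at $0$. Put $d_j=M\chi_{E_j}(0)$, $\gamma_l=\gamma_l(0)$ and $\Gamma=\N_wf(0)$. We may assume that $0<\Gamma<\infty$. For $L\subset\Z$ let
\[
\Psi_L(u)=u^{-1/2}\sum_{l\in L}2^l\chi_{F_l}(\sqrt u)\quad\text{for }u>0,\qquad\Psi_L(u)=0\quad\text{for }u\le0.
\]
On the octant we have $d\sigma=c\,dy_1dy_2/y_3$. After the substitution $u_j=y_j^2$, our integral is at most a constant times
\begin{equation}\label{eq:octant}
\int_0^1\int_0^1\frac{\chi_{E_1}(\sqrt{u_1})}{\sqrt{u_1}}\,\frac{\chi_{E_2}(\sqrt{u_2})}{\sqrt{u_2}}\,\Psi_\Z(1-u_1-u_2)\,du_1du_2.
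\end{equation}

We first claim that
\begin{equation}\label{eq:PsiL}
\|\Psi_L\|_{2,\infty}\lesssim\Big(\sum_{l\in L}\gamma_l^2\Big)^{1/2},\qquad[\Psi_L]\lesssim\sup_{l\in L}\gamma_l.
\end{equation}
Since the sets $F_l$ are disjoint,
\[
|\{\Psi_L>\lambda\}|=\sum_{l\in L}\int_{F_l\cap(0,2^l/\lambda)}2y\,dy\le\frac4{\lambda^2}\sum_{l\in L}\gamma_l^2.
\]
This is the first bound. If we restrict to $R^2\le u<2R^2$, then only those $l$ with $2^l>\lambda R$ contribute. Each of them contributes at most $8R^2M\chi_{F_l}(0)=8R^24^{-l}\gamma_l^2$. Summing the geometric series gives the second bound.

Next we claim that, for all sets $U,V$ of finite measure,
\begin{equation}\label{eq:UV}
\Lambda(U,V,\Psi_\Z)\lesssim|U|^{1-\e}\,|V|^{\frac12+\e}\,\Gamma.
\end{equation}
Suppose that $0<|U|\le|V|$. Let $\tau=\Gamma(|U|/|V|)^{1/w}$ and $L=\{l:\gamma_l>\tau\}$, so that $\sum_{l\in L}\gamma_l^2\le\tau^{2-w}\Gamma^w$. Apply the first bound of Lemma \ref{lm:conv} to $\Psi_L$ and the second to $\Psi_{\Z\setminus L}$. By \eqref{eq:PsiL},
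\[
\Lambda(U,V,\Psi_\Z)\lesssim|U|\,|V|^{1/2}\,\tau^{1-\frac w2}\,\Gamma^{\frac w2}+|U|^{1/2}\,|V|\,\tau=2\,|U|^{1-\e}\,|V|^{\frac12+\e}\,\Gamma.
\]
If $|V|<|U|$, the same argument gives the bound $|V|^{1-\e}|U|^{\frac12+\e}\,\Gamma$. This is smaller than the right side of \eqref{eq:UV}, because $1-\e>\frac12+\e$.

Finally, for integers $\kappa\ge0$ let $U_{j,\kappa}=\{u:\sqrt u\in E_j\cap(2^{-\kappa-1},2^{-\kappa}]\}$. Then $|U_{j,\kappa}|\le4^{1-\kappa}d_j$, and $u^{-1/2}\le2^{\kappa+1}$ on $U_{j,\kappa}$. By \eqref{eq:UV} with $U=1-U_{2,\kappa_2}$ and $V=U_{1,\kappa_1}$, the integral \eqref{eq:octant} is at most a constant times
\[
\sum_{\kappa_1,\kappa_2\ge0}2^{\kappa_1+\kappa_2}(4^{-\kappa_1}d_1)^{\frac12+\e}(4^{-\kappa_2}d_2)^{1-\e}\,\Gamma\lesssim d_1^{\frac12+\e}d_2^{1-\e}\,\Gamma.\qedhere
\]
\end{proof}

To pass from sets to functions we use a form of the multilinear Marcinkiewicz theorem; compare Janson \cite{J} and Bak, Oberlin and Seeger \cite{BOS}. Dosidis \cite{D} applied the latter result to $S^m$ for $n\ge3$. We include a proof, since we will apply the lemma to expressions that are not sublinear.

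Let $n\ge1$, let $I$ be a nonempty finite set, let $1<p_i<\infty$ for $i\in I$, and put $\frac1r=\sum_{i\in I}\frac1{p_i}$. Suppose that $T$ assigns a measurable function $T(E)\ge0$ to each tuple $E=(E_i)_{i\in I}$ of sets of finite measure in $\R^n$. We say that $T$ is of \emph{restricted weak type at} $\xi=(\xi_i)_{i\in I}$ if
\[
\|T(E)\|_{1/\sum_i\xi_i,\,\infty}\lesssim\prod_{i\in I}|E_i|^{\xi_i}.
\]
For $f_i\in L^{p_i,q_i}$ let $E_{i,l}=\{f_i^*(2^{l+1})<f_i\le f_i^*(2^l)\}$. Then $|E_{i,l}|\le2^{l+1}$, and $f_i\le\sum_lf_i^*(2^l)\chi_{E_{i,l}}$ almost everywhere. Define
\[
\widetilde T=\sum_{\mathbf l\in\Z^I}\Big(\prod_{i\in I}f_i^*(2^{l_i})\Big)\,T\big((E_{i,l_i})_{i\in I}\big).
\]

\begin{lemma}\label{lm:sum}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $T$ is of restricted weak type at all $\xi$ near $(1/p_i)_{i\in I}$, and that $\frac1q\le\sum_{i\in I}\frac1{q_i}$. Then $\|\widetilde T\|_{r,q}\lesssim\prod_{i\in I}\|f_i\|_{p_i,q_i}$.
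\item Suppose that $T$ is of restricted weak type at all $\xi$ near $(1/p_i)_{i\in I}$ with $\sum_i\xi_i=\frac1r$, that $r\ne1$, and that $I$ is admissible. Then $\|\widetilde T\|_{r,\infty}\lesssim\prod_{i\in I}\|f_i\|_{p_i,q_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_{i,l}=2^{l/p_i}f_i^*(2^l)$, so that $\|c_i\|_{\ell^{q_i}}\lesssim\|f_i\|_{p_i,q_i}$. Write $\widetilde T=\sum_{\mathbf l}\big(\prod_ic_{i,l_i}\big)g_{\mathbf l}$, where $g_{\mathbf l}=\big(\prod_i2^{-l_i/p_i}\big)T((E_{i,l_i})_i)$. Restricted weak type at $(1/p_i+h_i)_i$ gives
\begin{equation}\label{eq:gl}
g_{\mathbf l}^*(s)\lesssim s^{-1/r}\prod_i(2^{l_i}/s)^{h_i},\qquad s>0.
\end{equation}
Fix a small $\eta>0$. We use \eqref{eq:gl} only for the finitely many choices $h_i\in\{0,\pm\eta\}$.

(i) Define $\beta$ by $\beta(\frac1r+|I|\eta)=\frac\eta2$. For $k\in\Z$ put $\omega_{\mathbf l}=c\prod_i2^{-\beta|l_i-k|}$, with $c$ chosen so that $\sum_{\mathbf l}\omega_{\mathbf l}=1$. Taking $h_i=-\eta\operatorname{sgn}(l_i-k)$ in \eqref{eq:gl}, we obtain
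\[
\widetilde T^*(2^k)\le\sum_{\mathbf l}\Big(\prod_ic_{i,l_i}\Big)g_{\mathbf l}^*(\omega_{\mathbf l}2^k)\lesssim2^{-k/r}\prod_i\Big(\sum_{l\in\Z}c_{i,l}\,2^{-\eta|l-k|/2}\Big).
\]
Convolution with $2^{-\eta|l|/2}$ is bounded on every $\ell^{q_i}$, so H\"older's inequality in $k$ completes the proof.

(ii) Choose $h_i=-\eta$ at an index where $l_i$ is largest, $h_i=\eta$ at an index where it is smallest, and $h_i=0$ elsewhere; if all the $l_i$ are equal, take $h=0$. Then \eqref{eq:gl} gives $\|g_{\mathbf l}\|_{r,\infty}\lesssim2^{-\eta\max_{i,j}|l_i-l_j|}$. With $\rho=\min\{r,1\}$, inequality \eqref{eq:tri} yields
\[
\|\widetilde T\|_{r,\infty}^\rho\lesssim\sum_{\mathbf l}2^{-\rho\eta\max_{i,j}|l_i-l_j|}\prod_ic_{i,l_i}^\rho.
\]
Admissibility says that $\sum_i1/q_i\ge1/\rho$. By H\"older's inequality, the sum of $\prod_ic_{i,l_i}^\rho$ over all $\mathbf l$ with prescribed differences $l_i-l_j$ is therefore at most $\prod_i\|c_i\|_{\ell^{q_i}}^\rho$. The sum over the differences converges.
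\end{proof}

From now on we write $a_i=1-\frac1{p_i}$. The inequalities for the exponents $p_i$ in (a) or (a$'$), and in (b), then read
\[
\sum_ia_i\ge\frac1n\qquad\text{and}\qquad\sum_{j\ne k}a_j\ge\frac12,
\]
respectively. Since $a_i=0$ for $i\notin A$, the hypotheses of either theorem continue to hold, with the same $q$, when the indices outside $A$ are deleted. Moreover $A$ is nonempty, and (b) forces $|A|\ge2$ when $n=1$. For $i\notin A$ we have $\|Mf_i\|_{1,\infty}\lesssim\|f_i\|_{L^1}\lesssim\|f_i\|_{1,q_i}$, by (c). Using \eqref{eq:slice} with $I=A$ and then \eqref{eq:holder}, we may therefore \emph{assume that $p_i>1$ for all $i$}, provided that we allow $m=1$ when $n\ge2$. We also exclude the trivial case in which all $p_i=\infty$.

\begin{proof}[Proof of Theorem \ref{th:one}, boundedness part]
Let $b\in[0,1]^m$ satisfy $\sum_ib_i\ge1$ and $\sum_{j\ne k}b_j\ge\frac12$ for all $k$. We claim that
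\begin{equation}\label{eq:sets}
S^m(\chi_{E_1},\dots,\chi_{E_m})\lesssim\prod_{i=1}^m(M\chi_{E_i})^{1-b_i}.
\end{equation}
Fix $x$, put $d_i=M\chi_{E_i}(x)$, and relabel so that $1\ge d_1\ge d_2\ge\dots\ge d_m$. We may assume that $d_m>0$. By \eqref{eq:slice} and Lemma \ref{lm:circle}, the left side of \eqref{eq:sets} is at most $C(d_1d_2)^{-1/2}\prod_id_i$. On the other hand,
\[
\prod_id_i^{b_i}\le d_1^{b_1}d_2^{b_2+\dots+b_m}\le d_1^{b_1+\dots+b_m-\frac12}d_2^{\frac12}\le(d_1d_2)^{1/2}.
\]
This proves \eqref{eq:sets}. By \eqref{eq:holder} and the weak type $(1,1)$ of $M$, it follows that $S^m$ is of restricted weak type at every point of $\mathcal P$. We now distinguish three cases.

\medskip\noindent\textit{Case 1: the inequalities in (a) and (b) are all strict.} Let $I=\{i:p_i<\infty\}$. For $i\notin I$ we may take $f_i=\chi_\R$. Apply Lemma \ref{lm:sum}(i) to $T(E)=S^m(\chi_{E_1},\dots,\chi_{E_m})$, where $E_i=\R$ for $i\notin I$. Since $S^m(f_1,\dots,f_m)\le\widetilde T$, condition (c) gives \eqref{eq:main}.

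\medskip\noindent\textit{Case 2: equality holds in (a), and the inequalities in (b) are strict.} Now $\sum_ia_i=1$ and $0<a_i<\frac12$ for all $i$. Hence $m\ge3$ and $p=\frac1{m-1}<1$, and $\mathcal P$ contains all $\xi$ near $(1/p_i)_i$ with $\sum_i\xi_i=m-1$. Lemma \ref{lm:sum}(ii), with the same $T$, gives \eqref{eq:main}.

\medskip\noindent\textit{Case 3: equality holds in (b) for some $k$, say $k=m$.} Then $\sum_{j<m}a_j=\frac12$, and (a) gives $p_m\ge2$. Let $I=\{1,\dots,m-1\}$, so that $\frac1r=m-\frac32\ne1$.

If $m=2$, put $w=1$ and $T(E)=(M\chi_{E_1})^{1/2}$. This $T$ is of restricted weak type at $\frac12=\frac1{p_1}$.

If $m\ge3$, choose $0<\e<\frac14$ such that $a_j<\frac12-\e$ for all $j\in I$, and put $\frac1w=\frac12-\e$. Let $d_1\ge\dots\ge d_{m-1}$ be the numbers $M\chi_{E_j}(x)$, $j\in I$, arranged in decreasing order, and define
\[
T(E)(x)=d_1^{\frac12+\e}\,d_2^{1-\e}\prod_{3\le j\le m-1}d_j.
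\]
If $0\le b_j\le\frac12-\e$ and $\sum_{j\in I}b_j=\frac12$, then $\prod_jd_j^{b_j}\le d_1^{b_1}d_2^{\frac12-b_1}\le d_1^{\frac12-\e}d_2^{\e}$. These conditions on $b$ are invariant under permutations, so $T(E)\le\prod_{j\in I}(M\chi_{E_j})^{1-b_j}$. Thus $T$ is of restricted weak type at all $\xi$ near $(1/p_j)_{j\in I}$ with $\sum_j\xi_j=\frac1r$.

By Lemma \ref{lm:circle} when $m=2$, and by \eqref{eq:slice} and Proposition \ref{prop:tri} when $m\ge3$,
\[
S^m(\chi_{E_1},\dots,\chi_{E_{m-1}},f_m)\lesssim T(E)\,\N_wf_m.
\]
Summing over the sets $E_{j,l}$ gives $S^m(f_1,\dots,f_m)\lesssim\widetilde T\cdot\N_wf_m$. Since $I$ is admissible by (b), Lemma \ref{lm:sum}(ii) shows that
\[
\|\widetilde T\|_{r,\infty}\lesssim\prod_{j<m}\|f_j\|_{p_j,q_j}.
\]

If $p_m>2$, then Lemma \ref{lm:N}(i) and \eqref{eq:holder} bound $S^m$ in $L^{p,q_m}$, which embeds in $L^{p,q}$ because $q\ge q_m$.

If $p_m=2$, then equality holds in (a), so $q=\infty$. By \eqref{eq:holder} it remains to show that $\|\N_wf_m\|_{2,\infty}\lesssim\|f_m\|_{2,q_m}$. For $m\ge3$ this follows from Lemma \ref{lm:N}(iii), since $w>2$ and $q_m\le2$. For $m=2$, equality holds in (b) for $k=1$ as well. Then $\{2\}$ is admissible, that is, $q_2\le1$, and Lemma \ref{lm:N}(ii) applies.
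\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high}, boundedness part]
Suppose first that $m=1$. If $a_1>\frac1n$, the estimate follows from the theorems of Stein and Bourgain by real interpolation. If $a_1=\frac1n$, then $n\ge3$, $q_1\le1$ and $q=\infty$, and the estimate is that of \cite{B85}. So let $m\ge2$.

Assume that $\sum_ia_i>\frac1n$, and put $\theta_i=a_i/\sum_ja_j$. A weighted geometric mean of the inequalities \eqref{eq:slice} with $|I|=1$ gives
\[
S^m(\chi_{E_1},\dots,\chi_{E_m})\lesssim\prod_i(M\chi_{E_i})^{1-\theta_i}(S\chi_{E_i})^{\theta_i}.
\]
For $0<\kappa<1$, the operator $M$ is bounded on $L^{1/\kappa}$ and $S$ is bounded on $L^{n/(\kappa(n-1))}$. By H\"older's inequality, the $i$th factor has $L^{1/\xi_i}$ norm $O(|E_i|^{\xi_i})$ whenever $0<\xi_i<1-\theta_i/n$. It is also bounded by $1$. Since $1/p_i<1-\theta_i/n$, we conclude as in Case 1 above.

Now assume that $\sum_ia_i=\frac1n$. Then all $p_i$ are finite and $p<1$. We use the following known result: \emph{if $b_1,b_2>0$ and $b_1+b_2=\frac1n$, then $S^2$ is of restricted weak type at $(1-b_1,1-b_2)$.} It is due to Jeong and Lee \cite{JL} for $n\ge3$, and is \cite[Theorem 1.1(B)]{BCSS} for $n=2$.

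Let $b_1,\dots,b_m>0$ have sum $\frac1n$. For $i<j$ put $b^{ij}=\frac{b_ie_i+b_je_j}{n(b_i+b_j)}$, where $e_1,\dots,e_m$ is the standard basis of $\R^m$. By the result just quoted, \eqref{eq:slice} and \eqref{eq:holder},
\[
\|S^m(\chi_{E_1},\dots,\chi_{E_m})\|_{p,\infty}\lesssim\prod_{k=1}^m|E_k|^{1-b^{ij}_k}.
\]
The vector $b=\sum_{i<j}\frac{n(b_i+b_j)}{m-1}\,b^{ij}$ is a convex combination of the $b^{ij}$. Taking the corresponding geometric mean, we get restricted weak type at $(1-b_k)_k$. Lemma \ref{lm:sum}(ii) finishes the proof.
\end{proof}

\section*{Counterexamples}

We return to the general setting, in which $m\ge2$ and some $p_i$ may equal $1$. The following lemma spares us from choosing the radius $t$ explicitly.

\begin{lemma}\label{lm:test}
Let $x\in\R^n$ and $Z\subset B(x,R)^m$. Suppose that the values of $\sum_i|x-z_i|^2$ for $z\in Z$ lie in an interval $J$ of length $\Delta$. Then
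\[
S^m(f_1,\dots,f_m)(x)\gtrsim R^{2-mn}\,\Delta^{-1}\int_Z\prod_{i=1}^mf_i(z_i)\,dz.
\]
\end{lemma}

\begin{proof}
In polar coordinates about $(x,\dots,x)$, the integral is at most
\[
C\,S^m(f_1,\dots,f_m)(x)\int_{\{0<t\le\sqrt mR,\ t^2\in J\}}t^{mn-2}\,t\,dt,
\]
and the last integral is $O(R^{mn-2}\Delta)$.
\end{proof}

We write $\phi_{i,\delta}=\delta^{-n/p_i}\chi_{B(0,\delta)}$, so that $\|\phi_{i,\delta}\|_{p_i,q_i}\approx1$ and $\int\phi_{i,\delta}\approx\delta^{na_i}$. If $r<\infty$ and the measures of the sets $G_1,\dots,G_N$ form a geometric progression with a fixed ratio different from $1$, then
\begin{equation}\label{eq:lac}
\Big\|\sum_{\nu=1}^N|G_\nu|^{-1/r}\chi_{G_\nu}\Big\|_{r,q}\lesssim N^{1/q}.
\end{equation}
Indeed, the rearrangement of the sum at $s$ is $O(\max\{s,\min_\nu|G_\nu|\}^{-1/r})$, and it vanishes for $s\ge C\max_\nu|G_\nu|$. In the other direction, if $g\gtrsim2^{-\nu n/r}$ on a set of measure $\approx2^{\nu n}$ for each $\nu=1,\dots,N$, then $\|g\|_{r,q}\gtrsim N^{1/q}$.

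\begin{proof}[Proof of Theorems \ref{th:one} and \ref{th:high}, counterexample part]
Assume that \eqref{eq:main} holds. Below, $N$ is a large integer and $S^m$ stands for $S^m(f_1,\dots,f_m)$.

\medskip\noindent\textit{Necessity of condition (c).} If $p_i=1$, take $f_i=\sum_{\nu=1}^N\phi_{i,2^{-\nu}}$ and $f_j=\chi_{B(0,1)}$ for $j\ne i$. Lemma \ref{lm:test} with $Z=B(0,1)^m$ gives $S^m\gtrsim N$ on $B(0,1)$. By \eqref{eq:lac}, $N\lesssim N^{1/q_i}$, so $q_i\le1$.

The second test is a version of the example in \cite{V}. We may assume that $p<\infty$. Take
\[
f_i=\chi_{B(0,1)}\ \text{ if }p_i=1,\qquad f_i=\sum_{\nu=1}^N\phi_{i,2^\nu}\ \text{ if }1<p_i<\infty,\qquad f_i=\chi_{B(0,2^N)}\ \text{ if }p_i=\infty.
\]
For $1\le\nu\le N$ and $|x|<2^\nu$, use Lemma \ref{lm:test} with $Z=B(0,2^\nu)^m$, $R\approx2^\nu$ and $\Delta\approx4^\nu$. It gives $S^m(x)\gtrsim2^{-\nu n/p}$. Hence $N^{1/q}\lesssim\prod_{i\in A}N^{1/q_i}$, as required.

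\medskip\noindent\textit{Necessity of conditions (a) and (a$'$).} Let $0<\delta'\le\delta\le1$. Suppose that $f_i\ge\phi_{i,\delta}$ for $i\in A$ and $f_i\ge\phi_{i,\delta'}$ for $i\notin A$. For $|x|\ge1$ apply Lemma \ref{lm:test} with $Z=B(0,\delta)^m$, $R=2|x|$ and $\Delta\approx|x|\delta$. We get
\begin{equation}\label{eq:lowa}
S^m(x)\gtrsim|x|^{1-mn}\,\delta^{\,n\sum_ia_i-1}.
\end{equation}
Taking $f_i=\phi_{i,\delta}$ and letting $\delta\to0$ shows, as in \cite{DR}, that $\sum_ia_i\ge\frac1n$.

Suppose that equality holds. Then the right side of \eqref{eq:lowa} is $|x|^{-n/p}$, which forces $q=\infty$. Next let $x_\nu=(10\nu,0,\dots,0)$, and take
\begin{equation}\label{eq:copies}
f_i=\sum_{\nu=1}^N\phi_{i,2^{-\nu}}(\cdot-x_\nu)\quad(i\in A),\qquad f_i=\sum_{\nu=1}^N\phi_{i,2^{-N}}(\cdot-x_\nu)\quad(i\notin A).
\end{equation}
The norms of these functions are $O(N^{1/q_i})$ and $O(N)$, respectively. By \eqref{eq:lowa}, $S^m\gtrsim1$ on each of the $N$ disjoint sets $\{1<|x-x_\nu|<2\}$. Therefore $\frac1p\le\sum_{i\in A}\frac1{q_i}+m-|A|$, that is,
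\[
\sum_{i\in A}\frac1{q_i}\ge\sum_{i\in A}\frac1{p_i}=|A|-\frac1n.
\]
So $A$ is admissible if $|A|\ge2$.

There remains the case $A=\{k\}$. For $n=1$ it is incompatible with (b), which is proved below. For $n\ge2$ we have $p_k=\frac n{n-1}$. Take $f_k=\sum_{\nu=1}^N\phi_{k,2^{-\nu}}$ and $f_i=\phi_{i,\delta}$ for $i\ne k$, where $\delta=2^{-N}$. For $1<|x|<2$, the shell
\[
Z_k=\big\{z:\big||x-z|-|x|\big|<\delta\big\}
\]
meets $B(0,2^{-\nu})$ in measure $\gtrsim\delta\,2^{-\nu(n-1)}$. Hence $\int_{Z_k}f_k\gtrsim N\delta$. Lemma \ref{lm:test}, applied to the product of $Z_k$ and $m-1$ copies of $B(0,\delta)$, gives $S^m(x)\gtrsim N$. Thus $q_k\le1$, and $A$ is admissible.

\medskip\noindent\textit{The case $n=2$, $A=\{k\}$, $p_k=2$.} We show that \eqref{eq:main} would make $S$ of restricted weak type $(2,2)$, contradicting \cite{STW}. The use of random translates follows Stein \cite{S61}. By regularity, it suffices to prove that $\lambda^2|K|\lesssim|E|$ whenever $E\subset\R^2$ is open of finite measure and $K\subset\{S\chi_E>\lambda\}$ is compact of positive measure.

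The mean of $\chi_E$ over a circle is lower semicontinuous in the center and the radius. By compactness there are finitely many bounded open intervals of radii with the following property: for each $x\in K$, the means centered at $x$ exceed $\lambda$ throughout one of these intervals. After a dilation we may assume that the intervals lie in $(0,1)$ and that $K\subset B(0,1)$.

Choose $N=\lceil1/|K|\rceil$ independent, uniformly distributed points $v_\nu\in B(0,2)$. Each point of $B(0,1)$ lies in $K'=\bigcup_\nu(K+v_\nu)$ with probability
\[
1-\Big(1-\frac{|K|}{4\pi}\Big)^N\ge1-e^{-1/(4\pi)}.
\]
So we can fix the $v_\nu$ with $|K'|\gtrsim1$. Put $G=\bigcup_\nu(E+v_\nu)$, so that $|G|\lesssim|E|/|K|$.

If $\delta$ is small enough, then for each $x\in K'$ there is an interval $J\subset(0,1)$ of length $\delta$ such that the annulus $Z_k=\{z:|x-z|^2\in J\}$ satisfies $|G\cap Z_k|\ge\pi\lambda\delta$. Take $f_k=\chi_G$ and $f_i=\phi_{i,\delta}$ for $i\ne k$. Lemma \ref{lm:test}, applied as in the previous step, gives $S^m\gtrsim\lambda$ on $K'$. Now \eqref{eq:main} yields $\lambda\lesssim|G|^{1/2}\lesssim(|E|/|K|)^{1/2}$, which is the desired inequality.

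\medskip\noindent\textit{Necessity of condition (b).} Let $n=1$. By symmetry we may take $k=m$; put $B=A\setminus\{m\}$. Let $0<\delta'\le\delta\le1$ and $x\ge1$. Suppose that $f_j\ge\phi_{j,\delta}$ for $j\in B$, that $f_j\ge\phi_{j,\delta'}$ for the other $j<m$, and that $f_m\ge h$ on $(x,2x)$. Apply Lemma \ref{lm:test} with $Z=(-\delta,\delta)^{m-1}\times(x,x+\sqrt{x\delta})$, $R=2x$ and $\Delta\approx x\delta$. We get
\begin{equation}\label{eq:lowb}
S^m(x)\gtrsim h\,x^{\frac32-m}\,\delta^{\,\sum_{j<m}a_j-\frac12}.
\end{equation}
Taking $f_j=\phi_{j,\delta}$ and $f_m=\chi_{(0,4)}$, and letting $\delta\to0$, shows as in \cite{DR} that $\sum_{j<m}a_j\ge\frac12$. For the rest of the proof, suppose that equality holds.

\smallskip
\emph{We have $q\ge q_m$.} Take $f_j=\phi_{j,1}$ for $j<m$. Take $f_m=\sum_{\nu=1}^N\phi_{m,2^{\nu+1}}$ if $p_m<\infty$, and $f_m=\chi_{B(0,2^{N+1})}$ otherwise. By \eqref{eq:lowb}, $S^m\gtrsim2^{-\nu/p}$ on $(2^{\nu-1},2^\nu)$ for $1\le\nu\le N$. Hence $N^{1/q}\lesssim N^{1/q_m}$.

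\smallskip
\emph{The set $B$ is admissible.} Take $f_j$ as in \eqref{eq:copies} for $j<m$, and $f_m=\sum_{\nu=1}^N\chi_{(x_\nu,x_\nu+4)}$, whose norm is $O(N^{1/p_m})$. By \eqref{eq:lowb}, $S^m\gtrsim1$ on $N$ disjoint unit intervals. As before, it follows that
\[
\sum_{j\in B}\frac1{q_j}\ge\sum_{j\in B}\frac1{p_j}=|B|-\frac12.
\]
This settles the case $|B|\ge2$.

If $B=\{j\}$, then $p_j=2$. Put $\delta=2^{-N}$, and take $f_j=\sum_{\nu=1}^N\phi_{j,2^{-\nu}}$, $f_m=\chi_{(0,4)}$ and $f_i=\phi_{i,\delta}$ for $i\ne j,m$. For $1<x<2$ let $Z$ consist of the points with $|z_i|<\delta$ for $i\ne j,m$ and
\[
z_m=x+y,\qquad\sqrt\delta<y<\tfrac12,\qquad0<z_j-\big(x-\sqrt{x^2-y^2}\big)<\delta.
\]
On $Z$ we have $(x-z_j)^2+(x-z_m)^2=x^2+O(\delta)$. We also have $0<z_j<2y^2$, so that $f_j(z_j)\gtrsim1/y$. Lemma \ref{lm:test} gives
\[
S^m(x)\gtrsim\int_{\sqrt\delta}^{1/2}\frac{dy}y\gtrsim N.
\]
Hence $q_j\le1$, and $B$ is again admissible.

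\smallskip
\emph{If $p_m=2$, then $q_m\le2$.} Put $\rho_\nu=2^{-\nu}/N$ for $1\le\nu\le N$, and $\delta=\rho_N^2$. Divide $[1,2)$ into $N$ equal intervals, and divide the $\nu$th of them into $2^\nu$ cells of length $\rho_\nu$. In each of these cells select an open interval of length $\delta/\rho_\nu\le\rho_\nu$. Let $G_\nu$ be the union of the $2^\nu$ selected intervals, so that $|G_\nu|=4^\nu N\delta$. Take
\[
f_m=\sum_{\nu=1}^N|G_\nu|^{-1/2}\chi_{G_\nu},\qquad f_j=\phi_{j,\delta}\quad(j<m).
\]
Given $x\in[1,2)$, let $Z_m$ be the selected interval in the cell containing $x$, and let $\rho_\nu$ be the length of that cell. On $Z_m$ the function $(x-z)^2$ varies by at most $2\rho_\nu\cdot\delta/\rho_\nu=2\delta$. Furthermore,
\[
\int_{Z_m}f_m=(N\delta)^{1/2},\qquad\prod_{j<m}\int f_j\approx\delta^{1/2}.
\]
Lemma \ref{lm:test} with $Z=(-\delta,\delta)^{m-1}\times Z_m$ gives $S^m\gtrsim N^{1/2}$ on $[1,2)$. By \eqref{eq:lac}, $N^{1/2}\lesssim N^{1/q_m}$, so $q_m\le2$.
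\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Leb}]
We apply Theorem \ref{th:one} with $q_i=p_i$. In both parts it is necessary that $\xi\in\mathcal P$, so we assume this.

(i) Let $q=\infty$. Then (c) holds, and a set $I$ is admissible exactly when $\sum_{i\in I}1/p_i\ge1$. On $\H$ the sum over $A$ equals $|A|-1$, which is at least $1$ because $\xi\in\mathcal P$ forces $|A|\ge2$. On $\H_k$ the sum over $A\setminus\{k\}$ equals $|A\setminus\{k\}|-\frac12$. This is less than $1$ precisely when $A\setminus\{k\}$ consists of a single index $j$, that is, when $\xi\in L_{j,k}$. The remaining requirements in (a) and (b) hold automatically.

(ii) Let $q=p$. Then (c) says that $p_i>1$ for all $i$. Equality in (a) would require $p=\infty$, and equality in (b) would require $p\ge p_k$. Both are impossible, since in these cases $\frac1p=m-1$ and $\frac1p=\frac1{p_k}+m-\frac32$, respectively.
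\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} J.-G. Bak, D. M. Oberlin and A. Seeger, \emph{Restriction of Fourier transforms to curves and related oscillatory integrals}, Amer. J. Math. \textbf{131} (2009), 277--311.

\bibitem{BGHHO} J. A. Barrionuevo, L. Grafakos, D. He, P. Honz\'ik and L. Oliveira, \emph{Bilinear spherical maximal function}, Math. Res. Lett. \textbf{25} (2018), 1369--1388.

\bibitem{BCSS} A. Bhojak, S. S. Choudhary, S. Shrivastava and K. Shuin, \emph{Sharp endpoint $L^p$-estimates for bilinear spherical maximal functions}, arXiv:2310.00425.

\bibitem{Bor} T. Borges, \emph{Survey on bilinear spherical averages and associated maximal operators}, J. Geom. Anal. \textbf{36} (2026), Paper No. 94.

\bibitem{B85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{B86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

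\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, J. Funct. Anal. \textbf{287} (2024), Paper No. 110572.

\bibitem{D} G. Dosidis, \emph{Multilinear spherical maximal function}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1471--1480; arXiv:1911.04071.

\bibitem{DR} G. Dosidis and J. P. G. Ramos, \emph{The multilinear spherical maximal function in one dimension}, Proc. Edinb. Math. Soc. \textbf{67} (2024); arXiv:2204.00058.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GGIPS} D. Geba, A. Greenleaf, A. Iosevich, E. Palsson and E. Sawyer, \emph{Restricted convolution inequalities, multilinear operators and applications}, Math. Res. Lett. \textbf{20} (2013), 675--694.

\bibitem{HHY} Y. Heo, S. Hong and C. W. Yang, \emph{Improved bounds for the bilinear spherical maximal operators}, Math. Res. Lett. \textbf{27} (2020), 397--434.

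\bibitem{J} S. Janson, \emph{On interpolation of multi-linear operators}, Function spaces and applications (Lund, 1986), Lecture Notes in Math. 1302, Springer, 1988, 290--302.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. \textbf{279} (2020), Paper No. 108629.

\bibitem{STW} A. Seeger, T. Tao and J. Wright, \emph{Endpoint mapping properties of spherical maximal operators}, J. Inst. Math. Jussieu \textbf{2} (2003), 109--144.

\bibitem{S61} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{S76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{STaW} E. M. Stein, M. H. Taibleson and G. Weiss, \emph{Weak type estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat. Palermo (2), suppl. 1 (1981), 81--97.

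\bibitem{V} V. Vergara, \emph{Strong-type endpoint obstructions for bilinear spherical maximal operators}, arXiv:2610.14201.

\end{thebibliography}

\end{document}
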